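\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Setting}[Thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
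\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[Optimal local inequalities]{Optimal local inequalities for hypersurface singularities and applications to birational rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $2n^2$-inequality for $3$-fold $cA_1$ points to hypersurface singularities of any dimension, and find the best constant for every multiplicity $m$ and every rank $r$ of the tangent cone.
The constant is $m$ for $r=m+1,m+2$ and $(2m-1)^2/m$ for $r=m+3$.
For larger ranks it takes Pukhlikov's value $4m$, and for smaller ranks no positive constant exists.
As an application, we prove birational superrigidity of some cyclic covers of projective spaces with large singular loci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mbC$.

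\subsection{Local inequalities for hypersurface singularities}

A Fano variety $X$ of Picard rank $1$ which is not birationally superrigid carries a mobile linear system $\mcM\subset|-nK_X|$ such that $(X,\frac1n\mcM)$ is not canonical.
One excludes a point as a center of non-canonical singularities by comparing the degree of the self-intersection of $\mcM$ with a lower bound for its multiplicity.
At a smooth point the bound is $4n^2$ (see \cite[Chapter 2]{PukBook}).
Krylov, Okada, Paemurru and Park found the following counterpart.

\begin{Thm}[\cite{KOPP}] \label{thm:KOPP}
Let $\msp\in X$ be a terminal $3$-fold point of type $cA_1$, and let $D_1,D_2$ be general members of a mobile linear system $\mcM$ of Cartier divisors.
Then $\mult_\msp(D_1\cdot D_2)>2n^2$ whenever $\msp$ is a center of non-canonical singularities of $(X,\frac1n\mcM)$.
\end{Thm}

In dimension $3$, this has been extended to $cA_k$ points, with the constant $4/(k+1)$, by Krylov, Okada and Paemurru \cite{KOP}, and to $cD$ and $cE$ points by Chang, Chen and Okada \cite{CCO}.
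All these are double points.
We allow any dimension and any multiplicity.

\begin{Def}
Let $X=(f=0)$ be a hypersurface in a smooth variety of dimension $N$.
Write $f=f_m+f_{m+1}+\cdots$ in local coordinates at $\msp\in X$, where $m=\mult_\msp X\ge2$.
The \emph{rank} $r$ of $\msp\in X$ is the codimension in $\mbA^N$ of the critical locus of $f_m$.
The point is \emph{ordinary} if $r=N$.
\end{Def}

For $m=2$ this is the rank of the quadratic form $f_2$.
Thus Theorem~\ref{thm:KOPP} concerns the case $N=4$, $m=2$ and $r\in\{3,4\}$.

Pukhlikov \cite{PukCI} proved the bound $4mn^2$ when $r\ge m+5$, as part of a theorem on complete intersection singularities.
The bound $4n^2$ is known on varieties with quadratic singularities of rank at least $4$ which are smooth in codimension $3$ (see \cite{EP} and \cite[Proposition 2.4]{PukDS}).
Our main result covers the low ranks.

\begin{Thm} \label{thm:main}
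Let $\msp\in X$ be a hypersurface singularity of multiplicity $m\ge2$ and rank $r>m$, with $\dim X>m$.
Let $D_1,D_2$ be general members of a mobile linear system $\mcM$ of Cartier divisors on $X$, and let $n>0$.
If $\msp$ is a center of non-canonical singularities of $(X,\frac1n\mcM)$, then
\[
\mult_\msp(D_1\cdot D_2)>c(m,r)\,n^2,\qquad
c(m,r)=\begin{cases}
m,& r=m+1,\ m+2,\\
(2m-1)^2/m,& r=m+3,\\
4m,& r\ge m+4.
\end{cases}
\]
\end{Thm}

The singularity need not be isolated.
The condition $\dim X>m$ only excludes ordinary points of rank $m+1$, which are not terminal.
The substance of the theorem lies in the cases $r=m+1$ and $r=m+3$; the others come out of the same proofs.
None of the constants can be raised, and the condition $r>m$ cannot be relaxed.

\begin{Thm} \label{thm:sharp}
Let $m\ge2$ and $r\ge1$, and put $c(m,r)=0$ if $r\le m$.
For every $\varepsilon>0$ there are an isolated terminal hypersurface singularity $\msp\in X$ of multiplicity $m$ and rank $r$, a mobile pencil $\mcM=\langle D_1,D_2\rangle$ of Cartier divisors, and $n>0$, such that $\msp$ is a center of non-canonical singularities of $(X,\frac1n\mcM)$ and
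\[
\mult_\msp(D_1\cdot D_2)<(c(m,r)+\varepsilon)n^2.
\]
If $r>m$ and $r\ne m+2$, such examples exist in every dimension at least $\max\{r-1,m+1\}$.
\end{Thm}

For $r=m+2$ the extremal examples are ordinary, and the other points satisfy a stronger inequality.

\begin{Thm} \label{thm:nonord}
If $r=m+2$ and $\dim X\ge m+2$, then Theorem~\ref{thm:main} holds with the constant
\[
\max\left\{4,\ \frac{4m(m-1)^2}{(m+1)^2}\right\}.
\]
In each such dimension, the best constant is $4$ for $m=2$, and is at most $4(m-1)^2/m$ for $m\ge3$.
\end{Thm}

For double points, the best constant in each dimension is therefore as follows.
\[
\begin{array}{c|ccccc}
\text{rank} & 3 & 4\ (\dim X=3) & 4\ (\dim X\ge4) & 5 & \ge6\\ \hline
\text{constant} & 2 & 2 & 4 & 9/2 & 8
\end{array}
\]
If one prescribes the dimension as well as $m$ and $r>m$, a single case remains undetermined.
For non-ordinary points of rank $m+2$ with $m\ge3$, we find the best constant only up to a factor $(1+1/m)^2$.

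As in Corti's proof of the $4n^2$-inequality \cite{Cor}, we cut by hyperplanes and use inversion of adjunction.
On the blow-up of the resulting ordinary point, Pukhlikov's multiplicity bound and a resultant estimate give two pairs with small non-log canonical loci.
Vanishing then controls their multiplier ideals.
For $r=m+1$ we also use the stability thresholds of cubic surfaces \cite{AZ} when $m=3$, and Zhuang's colength method \cite{Zhu,Kol} when $m\ge5$.

\subsection{Applications to birational rigidity}

In \cite{KOPP}, Theorem~\ref{thm:KOPP} is applied to double covers of $\mbP^3$ whose branch sextic has only isolated double points of rank at least $2$.
The case $r=m+1$ of Theorem~\ref{thm:main} does the same job for covers of degrees $3$ and $4$.

\begin{Thm} \label{thm:cover}
Let $m\in\{3,4\}$ and $d=(m-1)k\ge6$.
Let $B\subset\mbP^d$ be a hypersurface of degree $mk$ with $\dim\Sing B\le d-6$, all of whose singular points have multiplicity $m$ and rank at least $m$.
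Then the cyclic cover of $\mbP^d$ of degree $m$ branched along $B$ is birationally superrigid.
\end{Thm}

Triple covers with nodal branch divisor were treated by Cheltsov \cite{Che}.
In Theorem~\ref{thm:cover} the singular locus can have dimension about $d/2$ (see Example~\ref{ex:cover}).

\section{Preliminaries}

\subsection{Log canonical pairs}

By a \emph{valuation} we mean a positive multiple of a divisorial valuation.
Its log discrepancy on a normal Gorenstein variety $V$ is denoted by $A_V(v)$.
A \emph{boundary} $\Theta$ is a formal combination, with non-negative real coefficients, of effective Cartier divisors, linear systems and ideals.
A linear system is identified with its base ideal.

The pair $(V,\Theta)$ is log canonical (lc) at a closed point $\msq$ if and only if $v(\Theta)\le A_V(v)$ for all $v$ centered at $\msq$.
The point $\msq$ is a \emph{center of non-canonical singularities} if $A_V(\ord_F)-\ord_F\Theta<1$ for some prime divisor $F$ over $V$ with center $\msq$.
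This holds in particular if the pair is not lc at $\msq$.
By Bertini's theorem, log canonicity passes to a general member of a linear system away from its base locus.

\begin{Thm}[Inversion of adjunction, \cite{Kaw}] \label{thm:IA}
Let $S\subset V$ be a normal Cartier divisor not contained in the zero locus of any term of $\Theta$.
Then $(V,S+\Theta)$ is lc at $\msq\in S$ if and only if $(S,\Theta|_S)$ is lc at $\msq$.
\end{Thm}

Cutting down to a general curve through $\msq$ gives the following.

\begin{Lem} \label{lem:multone}
If $V$ is smooth at $\msq$ and $\mult_\msq\Theta\le1$, then the pair $(V,\Theta+(\dim V-1)\mfm_\msq)$ is lc at $\msq$.
\end{Lem}

\subsection{Multiplicities on smooth hypersurfaces}

\begin{Lem} \label{lem:Puk}
Let $E$ be a smooth projective hypersurface with hyperplane class $H$.
\begin{enumerate}
\item If an effective cycle $Z$ is rationally equivalent to $aH^k$, then the closed set $\{\msq\mid\mult_\msq Z>a\}$ has dimension less than $k$.
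\item If $D$ is an effective divisor and $E'$ is a general hyperplane section, then $\mult_\msq(D|_{E'})=\mult_\msq D$ for every $\msq\in E'$.
\end{enumerate}
\end{Lem}

Part (1) is due to Pukhlikov \cite[Proposition 5]{PukHyp}; the form used here is \cite[Proposition 2.1]{Suz}.
Part (2) is \cite[Proposition 4.5]{dFEM}.

\subsection{Colengths of ideals}

The count in (1) below is taken from \cite{Kol,Zhu}.

\begin{Lem} \label{lem:colength}
Let $\msq\in V$ be a smooth germ of dimension $d\ge2$, and let $\mfa$ be an ideal of finite colength $\ell$.
\begin{enumerate}
\item If $(V,\mfa)$ is not lc, then $\ell\ge(3^d+1)/2$.
\item If $(V,\mfa)$ is not lc and $d=3$, then $\ell\ge15$, and $\ell\ge16$ unless $\mfm_\msq^4\subset\mfa$.
\item If $\ell\le d+2$, then $(V,\frac d2\mfa)$ is lc.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $\ell>0$.
Let $\mfa_0$ be the initial ideal of $\mfa$ for a monomial order which selects a term of lowest degree.
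It has colength $\ell$, and $\lct(\mfa_0)\le\lct(\mfa)$ by semicontinuity.

Suppose that $(V,\mfa)$ is not lc.
By \cite{How}, the point $(1,\dots,1)$ lies outside the Newton polyhedron of $\mfa_0$.
After renumbering, there are thus $0<a_1\le\dots\le a_d$ such that $\mfa_0$ contains no monomial with exponent in
\[
\Omega=\Big\{u\in\mbZ_{\ge0}^d\ \Big|\ \sum a_iu_i\le\sum a_i\Big\}.
\]
For $u\in\{0,1,2\}^d$, at least one of $u$ and $(2,\dots,2)-u$ lies in $\Omega$.
This proves (1).

For $d=3$ we also have $(3,0,0)\in\Omega$, so $\ell\ge15$.
If $\mfm_\msq^4\not\subset\mfa$, then by Nakayama's lemma some monomial of degree $4$ lies outside $\mfa_0$.
Either its exponent is not in $\Omega$, or $(4,0,0)\in\Omega$.
In both cases there is a sixteenth monomial outside $\mfa_0$.
This proves (2).

For (3), let $x_i^{b_i}$ be the least power of $x_i$ in $\mfa_0$.
Then $\sum b_i\le2d+1$ and $\lct(\mfa_0)\ge\sum1/b_i$.
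Every positive integer $b$ satisfies $1/b\ge(5-b)/6$, with excess $1/3$ for $b=1$.
So $\sum1/b_i>d/2$ if some $b_i$ equals $1$.
Otherwise $(b_i)$ is $(2,\dots,2)$ or $(2,\dots,2,3)$ up to order.
The first case is clear.
In the second, $1$ and the pure powers exhaust the colength.
Hence $\mfa_0$ contains $(x_1^2,\dots,x_{d-2}^2,x_{d-1}x_d)$, whose threshold is $d/2$.
\end{proof}

\section{Local inequalities for hypersurface singularities}

\subsection{Pencils near a smooth divisor}

The next lemma is a version with boundary of the projection estimate of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}.

\begin{Lem} \label{lem:res}
Let $\msq\in Y$ be a smooth germ of dimension at least $3$, and let $E\ni\msq$ be a smooth divisor.
Let $G_i=(g_i=0)$, $i=1,2$, be effective divisors which have no common component and do not contain $E$.
Write $G_1\cdot G_2=Z^h+Z^v$, where $Z^v$ consists of the components contained in $E$.
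Suppose that $c>0$ and $0\le\gamma\le1$ satisfy
\[
c^2\mult_\msq(Z^h\cdot E)\le4,\qquad c^2\mult_\msq Z^v\le4(1-\gamma).
\]
Then $(Y,c\,\mfa+\gamma E)$ is lc at $\msq$, where $\mfa=(g_1,g_2)$.
\end{Lem}

\begin{proof}
We may assume $\msq\in G_1\cap G_2$.
Choose analytic coordinates in which $Y=T\times\mbA^1_x$ and $E=E_T\times\mbA^1_x$, such that the $x$-axis is not in the tangent cone of $(G_1+G_2)|_E$.
We take the $g_i$ to be Weierstrass polynomials in $x$.
Let $R$ be their resultant and $\pi\colon Y\to T$ the projection.
Then
\[
\operatorname{div}R=\pi_*(G_1\cdot G_2)=\pi_*Z^h+(\mult_\msq Z^v)E_T,
\]
and $(\pi_*Z^h)|_{E_T}=\pi_*(Z^h\cdot E)$ has multiplicity $\mult_\msq(Z^h\cdot E)$ at the origin.
By Lemma~\ref{lem:multone} and Theorem~\ref{thm:IA}, the pair $(T,\frac{c^2}4\pi_*Z^h+E_T)$ is lc.
The assumption on $Z^v$ then shows that
\begin{equation} \label{eq:base}
\big(T,\tfrac{c^2}{4}\operatorname{div}R+\gamma E_T\big)\text{ is lc.}
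\end{equation}

Let $v$ be a valuation centered at $\msq$.
Its restriction $w$ to $T$ is again divisorial.
Put $\rho=A_Y(v)-A_T(w)$.
We claim that $\rho>0$ and
\begin{equation} \label{eq:res}
v(g_1)v(g_2)\le\rho\,w(R).
\end{equation}
These values depend only on finite jets of the coefficients of the $g_i$.
So we may assume that $T$ is an affine space, with volume form $\omega$, and that the coefficients are polynomials.
Let $K/\mbC(T)$ be a splitting field of $g_1g_2$, and extend $v$ to $K(x)$.

Log discrepancies are the logarithmic orders of $\omega$ and $\omega\wedge dx$, and these orders do not change under finite extensions.
Let $t_1\in K$ be a uniformizer of $v|_K$, and let $t_2,\dots,t_s$ be units which give a transcendence basis of its residue field.
Then $\omega=h\,d\log t_1\wedge\dots\wedge d\log t_s$ with $v(h)=A_T(w)$.
For a root $\alpha\in K$ of $g_1g_2$ we have
\[
\omega\wedge dx=h\,(x-\alpha)\,d\log t_1\wedge\dots\wedge d\log t_s\wedge d\log(x-\alpha).
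\]
A product of logarithmic differentials has at most a simple pole along any divisor.
Hence $v(x-\alpha)\le\rho$.
Also $v(x-\alpha)>0$, because the $g_i$ are Weierstrass polynomials.
For roots $\alpha$ of $g_1$ and $\beta$ of $g_2$ it follows that
\[
v(\alpha-\beta)\ge\min\{v(x-\alpha),v(x-\beta)\}\ge v(x-\alpha)v(x-\beta)/\rho.
\]
Summing over all pairs of roots gives \eqref{eq:res}.

By \eqref{eq:res} and \eqref{eq:base},
\[
c\,v(\mfa)\le c\sqrt{\rho\,w(R)}\le\rho+\tfrac{c^2}4w(R)\le A_Y(v)-\gamma\,v(E).\qedhere
\]
\end{proof}

\subsection{Blow-up of an ordinary point}

\begin{Setting} \label{set}
Let $\msp\in X$ be an ordinary hypersurface singularity of multiplicity $m\ge2$ and dimension $N-1\ge2$.
Let $\varphi\colon Y\to X$ be the blow-up of $\msp$.
After shrinking $X$, the variety $Y$ is smooth.
The exceptional divisor $E\subset\mbP^{N-1}$ is a smooth hypersurface of degree $m$.
We put $H=-E$; this is the class of the proper transforms of hyperplane sections through $\msp$.

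Let $\mcP$ be a mobile pencil of Cartier divisors through $\msp$, with general members $D_1,D_2$.
Proper transforms on $Y$ are marked by a tilde.
Define $\nu,\mu,\lambda>0$ by
\[
\nu=\ord_E\mcP,\qquad\mult_\msp(D_1\cdot D_2)=m\mu^2,\qquad\lambda=\nu/\mu,
\]
and put
\[
\Theta_1=\tfrac1\nu\tilde\mcP+E,\qquad\Theta_2=\tfrac2\mu\tilde\mcP+\lambda^2E.
\]
\end{Setting}

Over $X$ we have $\Theta_1\equiv0$ and $\Theta_2\equiv(2\lambda-\lambda^2)H$.
Since $2\lambda-\lambda^2\le1$, every valuation $v$ centered on $E$ satisfies
\begin{gather}
A_X(v)=A_Y(v)+(N-m-1)v(E), \label{eq:discr}\\
\tfrac1\nu v(\mcP)=v(\Theta_1),\qquad\tfrac2\mu v(\mcP)\le v(\Theta_2)+v(E). \label{eq:theta}
\end{gather}
To test log canonicity at $\msp$, it suffices to use valuations centered at closed points of $E$.

Assume $N\ge4$, and write $\tilde D_1\cdot\tilde D_2=Z^h+Z^v$ as in Lemma~\ref{lem:res}.
Intersecting with $E$ gives the rational equivalence $Z^h\cdot E\sim\nu^2H^2+Z^v\cdot H$ on $E$.
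The cycle $Z^h$ is the proper transform of $D_1\cdot D_2$, so
\begin{equation} \label{eq:deg}
\deg(Z^h\cdot E)=m\mu^2,\qquad\deg Z^v=m\mu^2(1-\lambda^2).
\end{equation}
In particular $\lambda\le1$.

\begin{Prop} \label{prop:generic}
In Setting~\ref{set}, assume $N\ge5$.
\begin{enumerate}
\item For all but finitely many $\msq\in E$, we have $\mult_\msq(\tilde D_1|_E)\le\nu$ and $(Y,\Theta_1)$ is lc at $\msq$.
\item The points of $E$ at which $(Y,\Theta_2)$ is not lc form a set of dimension at most $1$.
\end{enumerate}
\end{Prop}

\begin{proof}
As $\tilde D_1|_E\sim\nu H$, part (1) follows from Lemmas~\ref{lem:Puk}(1) and~\ref{lem:multone} and Theorem~\ref{thm:IA}.

By the Lefschetz theorem $\operatorname{Pic}E=\mbZ H$.
So $Z^v\sim\mu^2(1-\lambda^2)H$, and then $Z^h\cdot E\sim\mu^2H^2$.
By Lemma~\ref{lem:Puk}(1), outside a set of dimension at most $1$ we have $\mult_\msq(Z^h\cdot E)\le\mu^2$ and $\mult_\msq Z^v\le\mu^2(1-\lambda^2)$.
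Now apply Lemma~\ref{lem:res} with $c=2/\mu$ and $\gamma=\lambda^2$.
\end{proof}

\begin{Lem} \label{lem:Nadel}
Let $\varphi\colon Y\to X$ be as in Setting~\ref{set}.
Let $\Theta\equiv\theta H$, with $\theta\ge0$, be a boundary such that $(Y,\Theta)$ is lc at all but finitely many points of $E$.
Then there is an ideal $\mcJ\subset\mcO_Y$ with the following properties.
\begin{enumerate}
\item $v(\Theta)\le A_Y(v)+v(\mcJ)$ for every valuation $v$ centered on $Y$.
\item The evaluation map $\mathrm H^0(E,\mcO_E(j))\to\mcO_{E,\msq}/\mcJ\mcO_{E,\msq}$ is surjective for every $\msq\in E$ and every integer $j\ge\theta+m+1-N$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mcJ$ be the multiplier ideal of $(1-\varepsilon)\Theta$, which is constant for small $\varepsilon>0$.
Letting $\varepsilon\to0$ in its definition gives (1).

The subscheme $\Sigma$ defined by $\mcJ$ meets $E$ in a finite set, so it is finite over $X$.
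We take $X$ affine; then $\Sigma$ is affine too.
Since $K_Y\equiv(m+1-N)H$, the class $jH-K_Y-(1-\varepsilon)\Theta$ is $\varphi$-nef.
It is $\varphi$-big because $\varphi$ is birational.
Relative Nadel vanishing \cite[Chapter 9]{Laz} gives $\mathrm H^1(Y,\mcJ(jH))=0$.
Hence the composite
\[
\mathrm H^0(Y,\mcO_Y(jH))\to\mathrm H^0(\mcO_\Sigma(jH))\to\mathrm H^0(\mcO_{\Sigma\cap E}(jH))
\]
is surjective.
It factors through $\mathrm H^0(E,\mcO_E(j))$.
\end{proof}

Below, $X'\subset X$ denotes a linear section through $\msp$ which again has an ordinary point there.
Its proper transform $Y'$ is its blow-up at $\msp$, with exceptional divisor $E'=E\cap Y'$.
We keep the symbols $\mcP$ and $\Theta_i$ for the restrictions.

\subsection{Ordinary points of rank $m+3$ and $m+4$}

\begin{Prop} \label{prop:high}
In Setting~\ref{set}, assume $N\in\{m+3,m+4\}$.
Let $X'$ be a general linear section through $\msp$ of dimension $m+1$.
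Then $(X',\frac c\mu\mcP)$ is lc at $\msp$, where $c=2-1/m$ if $N=m+3$, and $c=2$ if $N=m+4$.
\end{Prop}

\begin{proof}
Let $v$ be a valuation centered at a point $\msq\in E'$.
By \eqref{eq:discr}, $A_{X'}(v)=A_{Y'}(v)+v(E')$.

Suppose $N=m+3$.
By Proposition~\ref{prop:generic}(2) and Bertini's theorem, $(Y',\Theta_2)$ is lc at all but finitely many points of $E'$.
Lemma~\ref{lem:Nadel} applies to it with $j=0$, so the resulting ideal satisfies $\mcJ\mcO_{E',\msq}\supset\mfm_\msq$.
By \eqref{eq:theta},
\begin{equation} \label{eq:first}
\tfrac2\mu v(\mcP)\le A_{X'}(v)+v(\mcJ).
\end{equation}

By Proposition~\ref{prop:generic}(1) and Lemma~\ref{lem:Puk}(2), the divisor $\tilde D_1|_{E'}$ has multiplicity at most $\nu$ everywhere.
Since $\dim E'=m$, Lemma~\ref{lem:multone} and Theorem~\ref{thm:IA} show that $(Y',\Theta_1+(m-1)\mcJ)$ is lc at $\msq$.
As $\nu\le\mu$, this gives
\begin{equation} \label{eq:second}
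\tfrac1\mu v(\mcP)\le v(\Theta_1)\le A_{X'}(v)-(m-1)v(\mcJ).
\end{equation}
Adding $m-1$ times \eqref{eq:first} to \eqref{eq:second} yields $\frac{2m-1}\mu v(\mcP)\le mA_{X'}(v)$, as required.

If $N=m+4$, then $E'$ misses the set in Proposition~\ref{prop:generic}(2).
So $(Y',\Theta_2)$ is lc along $E'$, and \eqref{eq:theta} gives the assertion.
\end{proof}

\subsection{Ordinary points of rank $m+1$}

We first treat valuations at a triple point.
The integral in the proof is a form of Li's volume formula \cite{Li}.

\begin{Lem} \label{lem:vol}
In Setting~\ref{set}, assume $m=3$ and $N=4$.
Let $v$ be an integer-valued valuation centered at a point $\msq\in E$.
Put $a=v(E)$, $A=A_X(v)$ and $\mfa_k=\{g\in\mcO_{X,\msp}\mid v(g)\ge k\}$.
Then
\[
\vol(v):=\liminf_{k\to\infty}\frac{6\dim\mcO_{X,\msp}/\mfa_k}{k^3}\ge\frac3{aA^2}.
\]
\end{Lem}

\begin{proof}
Put $\mfb_k=\{g\in\mcO_{Y,\msq}\mid v(g)\ge k\}$ and $\mfc_k=\mfb_k\mcO_{E,\msq}$.
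Since $A=A_Y(v)$, Theorem~\ref{thm:IA} gives $k\lct(\mfc_k)\le A-a$ for all $k$.
By \cite{JM}, the graded sequence $\mfc_\bullet$ satisfies
\[
\sup_kk\lct(\mfc_k)=\inf_w\frac{A_E(w)}{\inf_kw(\mfc_k)/k},
\]
where $w$ runs over divisorial valuations.
Fix $b>A-a$.
Then there is a valuation $w$ on $E$, centered at $\msq$, with $A_E(w)\le b$ and $w(\mfc_k)\ge k$ for all $k$.

Let $R_j=\mathrm H^0(E,\mcO_E(j))=\mfm_\msp^j/\mfm_\msp^{j+1}$.
By \cite{LM}, applied to a flag starting with the divisor of $w$, there is a probability density $\phi$ such that
\[
\lim_{j\to\infty}\frac{\dim\{s\in R_j\mid w(s)\ge jx\}}{\dim R_j}=\int_x^\infty\phi.
\]
Up to scaling, $\phi$ measures the slices of a plane convex body.
Thus it is concave on its support, an interval $[0,\tau]$.
Let $S$ be its mean.
Abban and Zhuang \cite[Appendix A]{AZ} showed that every smooth cubic surface has stability threshold at least $3/2$.
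This means that $S\le\frac23A_E(w)$, so $t:=\frac32S\le b$.

If $g\in\mfa_k\cap\mfm_\msp^j$, then dividing $g$ by the $j$-th power of a local equation of $E$ gives an element of $\mfb_{k-aj}$.
So the class $s\in R_j$ of $g$ satisfies $w(s)\ge k-aj$.
Therefore
\[
\dim\mcO_{X,\msp}/\mfa_k\ge\sum_j\dim R_j/\{s\mid w(s)\ge k-aj\}.
\]
Put $j=ky$ and use $\dim R_j\sim\frac32j^2$.
In the limit we get
\[
\vol(v)\ge9\int_0^{1/a}y^2\int_0^{1/y-a}\phi(x)\,dx\,dy=3\int_0^\infty\frac{\phi(x)}{(a+x)^3}\,dx.
\]

Let $\phi_0(x)=2x/t^2$ on $[0,t]$ and $\phi_0=0$ elsewhere.
It has the same mass and mean as $\phi$.
By concavity, $\phi(x)/x$ is non-increasing.
So for some $t'\in[0,t]$ we have $\phi\le\phi_0$ on $(t',t)$ and $\phi\ge\phi_0$ outside $[t',t]$.
Let $l$ be the affine function which agrees with the convex function $\psi(x)=(a+x)^{-3}$ at $t'$ and $t$, or its tangent if $t'=t$.
Then $(\psi-l)(\phi-\phi_0)\ge0$ and $\int l\,(\phi-\phi_0)=0$.
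Hence
\[
\vol(v)\ge3\int\psi\phi_0=\frac3{a(a+t)^2}\ge\frac3{a(a+b)^2}.
\]
Now let $b\to A-a$.
\end{proof}

\begin{Prop} \label{prop:low}
In Setting~\ref{set}, assume $N=m+1$.
Then $(X,\frac1\mu\mcP)$ is lc at $\msp$.
\end{Prop}

\begin{proof}
Here $A_X=A_Y$ by \eqref{eq:discr}.

\smallskip
\emph{Case $m=2$.}
The germ $X$ is $\mbA^2/\{\pm1\}$, and the pull-backs of $D_1,D_2$ to $\mbA^2$ have local intersection number $4\mu^2$.
If the pair were not lc, neither would its pull-back be.
The intersection number would then exceed $4\mu^2$, by \cite[Theorem 3.1]{Cor}.

\smallskip
\emph{Case $m=3$.}
Let $v,a,A$ be as in Lemma~\ref{lem:vol}, and put $b=v(\mcP)$.
Let $g_i$ be an equation of $D_i$, and let $h$ be a general linear form.
The ideal $(g_1^a,g_2^a,h^b)$ has Samuel multiplicity $3\mu^2a^2b$, and its $k$-th power lies in $\mfa_{abk}$.
Hence
\[
3\mu^2a^2b\ge(ab)^3\vol(v)\ge3a^2b^3/A^2,
\]
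that is, $b/\mu\le A$.

\smallskip
\emph{Case $m=4$.}
Fix $\msq\in E$.
By Proposition~\ref{prop:generic}(1), Lemma~\ref{lem:Nadel} applies to $\Theta_1$ with $j=0$.
Thus $\mcJ\mcO_{E,\msq}\supset\mfm_\msq$.
Choose $g\in\mcJ_\msq$ whose restriction to $E$ is a general linear form in local coordinates at $\msq$.
Then $S=(g=0)$ is a smooth $3$-fold germ transversal to $E$, and every $v$ centered at $\msq$ satisfies
\begin{equation} \label{eq:q1}
\tfrac1\mu v(\tilde\mcP)+v(E)\le v(\Theta_1)\le A_Y(v)+v(S).
\end{equation}

By generality, $S$ contains no component of $Z^h\cdot E$ or $Z^v$, and cutting by $S$ preserves their multiplicities at $\msq$.
In particular, no component of $Z^h\cdot S$ lies in $E$.
By \eqref{eq:deg},
\[
(Z^h\cdot S\cdot E)_\msq\le4\mu^2,\qquad\mult_\msq(Z^v\cdot S)\le4\mu^2(1-\lambda^2).
\]
So Lemma~\ref{lem:res} applies on $S$ with $c=1/\mu$ and $\gamma=\lambda^2$.
Theorem~\ref{thm:IA} then gives
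\begin{equation} \label{eq:q2}
\tfrac1\mu v(\tilde\mcP)+\lambda^2v(E)\le A_Y(v)-v(S).
\end{equation}
Adding \eqref{eq:q1} and \eqref{eq:q2} and using $1+\lambda^2\ge2\lambda$, we obtain $\frac1\mu v(\mcP)\le A_Y(v)$.

\smallskip
\emph{Case $m\ge5$.}
Fix $\msq\in E$.
Let $X'$ be a hyperplane section through $\msp$ which is general subject to $\msq\in E'$.
Then $E'\subset\mbP^{m-1}$ is smooth.
By Proposition~\ref{prop:generic}(2) and Bertini's theorem, $(Y',\Theta_2)$ is lc at all but finitely many points of $E'$.
Lemma~\ref{lem:Nadel} applies to it with $j=2$.
So quadratic forms in $m$ variables surject onto $\mcO_{E',\msq}/\mfa$, where $\mfa=\mcJ\mcO_{E',\msq}$.

We claim that $(E',\mfa)$ is lc.
For $m\ge6$ this follows from Lemma~\ref{lem:colength}(1), since $m(m+1)<3^{m-2}+1$.
For $m=5$ the colength is at most $15$.
If $\mfm_\msq^4\subset\mfa$, it is at most $14$, because the square of the tangent hyperplane at $\msq$ maps to zero.
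So the claim follows from Lemma~\ref{lem:colength}(2).

By Theorem~\ref{thm:IA}, $(Y',E'+\mcJ)$ is lc at $\msq$.
For a valuation $v$ on $Y'$ centered at $\msq$, \eqref{eq:theta} gives
\[
\tfrac2\mu v(\mcP)\le A_{Y'}(v)+v(\mcJ)+v(E')\le2A_{Y'}(v).
\]
Thus $(Y',\frac1\mu\varphi^*\mcP)$ is lc at $\msq$.
By Theorem~\ref{thm:IA} again, so is $(Y,\frac1\mu\varphi^*\mcP)$.
\end{proof}

\subsection{Ordinary points of rank $m+2$}

The following is needed only for Theorem~\ref{thm:nonord}.

\begin{Prop} \label{prop:mid}
In Setting~\ref{set}, assume $N=m+2$, and put $\kappa=\max\{\frac1{\sqrt m},\frac{m-1}{m+1}\}$.
Then $(X,\frac{2\kappa}\mu\mcP)$ is lc at $\msp$.
\end{Prop}

\begin{proof}
By \eqref{eq:discr} and \eqref{eq:theta}, it is enough to show that $(Y,\kappa\Theta_2)$ is lc at each $\msq\in E$.
If $\kappa=1/\sqrt m$, this follows from \eqref{eq:deg} and Lemma~\ref{lem:res} with $c=2\kappa/\mu$ and $\gamma=\lambda^2$.

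Otherwise $m\ge4$.
Take a hyperplane section $X'$ which is general subject to $\msq\in E'$.
As in the last case above, Lemma~\ref{lem:Nadel} applies to $(Y',\Theta_2)$, now with $j=1$.
So $\mcJ\mcO_{E',\msq}$ has colength at most $m+1=\dim E'+2$.
By Lemma~\ref{lem:colength}(3) and Theorem~\ref{thm:IA}, we have $v(\mcJ)\le\frac2{m-1}A_{Y'}(v)$ for all $v$ centered at $\msq$.
Hence $v(\Theta_2)\le\frac{m+1}{m-1}A_{Y'}(v)$, and we conclude by Theorem~\ref{thm:IA}.
\end{proof}

\subsection{Proofs of the inequalities}

Let $\msp\in X$ have multiplicity $m$, rank $r>m$ and dimension $N-1$.
For $m<k\le N$, let $X_k$ be its section by a general linear subspace of dimension $k$ through $\msp$.
By Bertini's theorem applied to the tangent cone, $X_k$ has multiplicity $m$ and rank $\min\{r,k\}$.
This rank is at least $3$, so $X_k$ is smooth in codimension $1$ near $\msp$, and hence normal.

The pair $(X_{m+1},\mfm_\msp)$ is lc by \eqref{eq:discr}.
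Repeated use of Theorem~\ref{thm:IA} gives
\begin{equation} \label{eq:terminal}
A_X(\ord_F)\ge N-m\quad\text{for every prime divisor $F$ with center $\msp$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the inequality in Theorem~\ref{thm:nonord}]
Let $\mcP=\langle D_1,D_2\rangle$.
Then $\msp$ is a center of non-canonical singularities of $(X,\frac1n\mcP)$.
It is a base point of $\mcP$ by \eqref{eq:terminal}.
Write $\mult_\msp(D_1\cdot D_2)=m\mu^2$.
The restriction of $\mcP$ to each $X_k$ is mobile and has the same $\mu$.

The pair $(X,X_{N-1}+\frac1n\mcP)$ is not lc at $\msp$.
By Theorem~\ref{thm:IA} and induction, $(X_k,\frac1n\mcP)$ is not lc at $\msp$ for $m<k<N$.
We compare this with the propositions above.
\begin{itemize}
\item In all cases $m+1<N$, and Proposition~\ref{prop:low} for $X_{m+1}$ gives $\mu>n$.
\item If $r=m+3$, Proposition~\ref{prop:high} for $X_{m+2}\subset X_{m+3}$ gives $\mu>(2-1/m)n$.
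\item If $r\ge m+4$, Proposition~\ref{prop:high} for $X_{m+2}\subset X_{m+4}$ gives $\mu>2n$.
\item If $r=m+2<N$, Proposition~\ref{prop:mid} for $X_{m+2}$ gives $\mu>2\kappa n$.
\end{itemize}
These are the required bounds for $m\mu^2$.
\end{proof}

\subsection{Optimality of the constants}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and of the rest of Theorem~\ref{thm:nonord}]
First let $r>m$ and $N\ge\max\{r,m+2\}$.
For a form $F$ of degree $m$ in $r$ variables with an isolated critical point, and for $k\ge2$, put
\[
X=(F+t_1^{mk}+\dots+t_{N-r}^{mk}=0)\subset\mbA^N.
\]
The origin $\msp$ is an isolated singular point of multiplicity $m$ and rank $r$.
It is terminal by \eqref{eq:terminal}.
In each of (a)--(c) we let $k\to\infty$ and let $1/n$ tend to the stated bound.

(a) Let $F=\sum x_i^m$ and $\mcM=\langle x_1,x_2\rangle$.
Then $\mult_\msp(D_1\cdot D_2)=m$.
The pair is not lc for $1/n>2$, which settles $r\ge m+4$.
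The weighted blow-up with weights $k$ on the $x_i$ and $1$ on the $t_j$ shows that $\msp$ is a center of non-canonical singularities when $N>r$ and
\[
1/n>r-m+(N-r-1)/k.
\]
This settles $r=m+1$.
If $N=r=m+2$, the ordinary blow-up has discrepancy $1$, so $1/n>1$ suffices.
This settles $r=m+2$ in Theorem~\ref{thm:sharp}.

(b) Let $r\ge5$, and take
\[
F=y_1(x_1^{m-1}+y_1^{m-1})+y_2(x_2^{m-1}+y_2^{m-1})+z_1^m+\dots+z_{r-4}^m
\]
and $\mcM=\langle y_1,y_2\rangle$.
Again $\mult_\msp(D_1\cdot D_2)=m$.
At a general point of the $(x_1,x_2)$-plane, $X$ is smooth with transversal coordinates $y_2,z_i,t_j$.
The monomial valuation $v$ with weights $1,\frac1m,\frac1{mk}$ on these coordinates has $v(\mcM)=1$.
So the pair is not lc along the plane, hence at $\msp$, when
\[
\frac1n>1+\frac{r-4}m+\frac{N-r}{mk}.
\]
The best constant is therefore at most $(m+r-4)^2/m$.
This equals $(2m-1)^2/m$ for $r=m+3$, and $4(m-1)^2/m$ for $r=m+2$.

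(c) For $(m,r)=(2,4)$, take $F=xy+z_1^2+z_2^2$ and $\mcM=\langle y,z_1^2\rangle$.
Then $\mult_\msp(D_1\cdot D_2)=4$.
The weights $\frac12$ on the $z_i$ and $\frac1{2k}$ on the $t_j$ show that the pair is not lc along the $x$-axis when $1/n>1+(N-4)/(2k)$.
This completes the proof of Theorem~\ref{thm:nonord}.

Finally let $r\le m$, and let $X$ be defined by
\[
x_1^m+\dots+x_r^m+y_1^{2m}+\dots+y_{2m-2r}^{2m}+t_1^{2mk}+t_2^{2mk}=0.
\]
Give $x_i,y_i,t_i$ the weights $2k,k,1$.
The section $(t_2=0)$ is an isolated weighted homogeneous singularity whose weights add up to more than its degree, so it is canonical.
By \cite[Theorem 5.50]{KM}, $(X,(t_2=0))$ is purely log terminal, and hence $X$ is terminal.
The weighted blow-up has discrepancy $1$.
The pencil spanned by the first two coordinates has order at least $k$ along its exceptional divisor, and $\mult_\msp(D_1\cdot D_2)\le2mk$.
So we may take $n=k/2$, and $\mult_\msp(D_1\cdot D_2)/n^2\le8m/k$ tends to $0$.
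\end{proof}

\section{Cyclic covers of projective spaces}

A $\mathbb Q$-factorial terminal Fano variety $X$ of Picard rank $1$ is \emph{birationally superrigid} if every birational map from $X$ to a Mori fiber space is an isomorphism.
By the Noether--Fano inequality \cite[Theorem 1.26]{CS}, this holds if $(X,\frac1n\mcM)$ is canonical for every mobile $\mcM\subset|-nK_X|$.

Let $B=(g=0)\subset\mbP^d$ be as in Theorem~\ref{thm:cover}, and let
\[
X=(w^m=g)\subset\mbP(1,\dots,1,k).
\]
Let $H$ be the pull-back of the hyperplane class.
Then $-K_X=H$ and $H^d=m$.
The affine cone over $X$ is a hypersurface which is smooth in codimension $3$.
By Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA}, it is factorial, so $\operatorname{Cl}X=\mbZ H$.
Every singular point of $X$ has multiplicity $m$ and rank at least $m+1$.

For a subvariety $W\subset X$, let $X_W$ be the intersection of $\dim W$ general members of $|H|$, and let $\msp\in X_W\cap W$.
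By Bertini's theorem on a log resolution, a divisor over $X$ with center $W$ induces a divisor over $X_W$ with center $\msp$ and the same discrepancy.
The same is true for a given pair on $X$.
If $W\subset\Sing X$, then $\dim X_W\ge6$, and $\msp\in X_W$ has multiplicity $m$ and rank at least $m+1$.
Thus \eqref{eq:terminal} shows that $X$ is terminal.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose that $W$ is a center of non-canonical singularities of $(X,\frac1n\mcM)$, where $\mcM\subset|nH|$ is mobile.
The cycle $Z=D_1\cdot D_2$ has degree $mn^2$.

Suppose that $W$ has codimension $2$.
Then $\mult_W\mcM>n$, so $\deg W<m$.
The preimage $V\subset X$ of a general $\mbP^5\subset\mbP^d$ is smooth, and $b_4(V)=1$ by the Lefschetz theorem.
The class $H^2$ generates $\mathrm H^4(V,\mbZ)$ modulo torsion, because it is indivisible on the ramification divisor, a smooth hypersurface in $\mbP^5$.
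So $m$ divides $\deg W$, a contradiction.

Suppose that $W$ has codimension at least $3$.
The members of $|H|$ through $\msp$ have a finite base locus, so $\mult_\msp(Z|_{X_W})\le mn^2$.
If $W\not\subset\Sing X$, this contradicts the $4n^2$-inequality.
If $W\subset\Sing X$, it contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{Ex} \label{ex:cover}
Let $0\le s\le\min\{(d-m)/2,\,d-6\}$, and put $g=\sum_{i=1}^{d-s}x_i^mh_i$, where the $h_i$ are general forms of degree $m(k-1)$.
By Bertini's theorem, $\Sing B$ is the linear space $(x_1=\dots=x_{d-s}=0)$ of dimension $s$.
At most $s$ of the $h_i$ vanish at any of its points.
So every singular point has multiplicity $m$ and rank at least $d-2s\ge m$, and Theorem~\ref{thm:cover} applies.
For $m=k=s=4$ we get a birationally superrigid $12$-fold which is singular along $\mbP^4$ and has quadruple points of rank $5$.
\end{Ex}

\end{document}
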